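\documentclass[11pt,a4paper]{amsart}
\usepackage{a4}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\adm}{\mathrm{adm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Short proofs of uniqueness under density constraints]{Short proofs of uniqueness for evolution equations with density constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

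\begin{document}

\begin{abstract}
We give short proofs of the two uniqueness theorems of Di Marino and M\'esz\'aros for crowd motion with hard congestion. In each case we write a distance between two solutions as a maximum over test functions, and use the maximizer to test the equation. For the first order model with a monotone velocity field this gives the $\lambda$-contraction in $W_2$, and the pressure term is handled by the area formula, without optimal maps or displacement convexity. For the diffusive model with a bounded velocity field it gives the $L^1$-contraction, by one truncation and Young's inequality. Neither a dual parabolic equation nor a doubling of variables is needed.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

In macroscopic models of congested crowds, a density $\rho$ follows a desired velocity $\bu$ inside a room $\Om$, and a pressure $p$ keeps it below the threshold $1$. The resulting system is
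\begin{equation}\label{main}
\begin{cases}
\partial_t\rho-\nu\Delta\rho+\nabla\cdot(\rho\bu)=\Delta p & \text{in }(0,T)\times\Om,\\
0\le\rho\le1,\quad p\ge0,\quad p(1-\rho)=0 & \text{in }(0,T)\times\Om,\\
(\rho\bu-\nu\nabla\rho-\nabla p)\cdot\hat n=0 & \text{on }(0,T)\times\partial\Om.
\end{cases}
\end{equation}
The first order model, $\nu=0$, comes from \cite{MRS}, and the diffusive one, $\nu=1$, from \cite{MS}; see \cite{San} for a survey.

Di Marino and M\'esz\'aros \cite{DM} proved uniqueness in two situations. For $\nu=0$ and monotone $\bu$ they obtained a $\lambda$-contraction in the Wasserstein distance $W_2$. For $\nu=1$ and bounded $\bu$ they obtained a contraction in $L^1$, by the duality method of \cite{Cro,Bou}. The other classical route to $L^1$-contraction is the doubling of variables \cite{Otto,Car}. Igbida \cite{Igb} combined it with renormalization to treat $\nu=0$ under mixed boundary conditions, for $H^1$ fields with bounded divergence; this class does not contain the monotone fields. There is also the $H^{-1}$ energy method (see for instance \cite[Section 6]{HLP}), which gives uniqueness quickly when $\nu=1$, but does not give the $L^1$-contraction.

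Our purpose is to prove both theorems of \cite{DM} by one device. We differentiate in time a maximum over test functions, so that all the work is in a single inequality for the Laplacian of the maximizer, at a fixed time.

\begin{itemize}
\item[(i)] For $\nu=0$ the maximizer is a Kantorovich potential. We keep the outline of \cite{DM}: differentiate $W_2^2$, discard the pressure terms, and apply Gr\"onwall's lemma. There the sign of the pressure terms is obtained from Brenier's map, McCann's density bound along geodesics, and a lemma on differentiating $H^1$ functions along geodesics. Here it comes directly from the area formula. Comparing a Jacobian with a Laplacian by the arithmetic--geometric mean inequality is a well-known idea \cite{McC,CNV}, and so is the Moreau--Yosida regularization of potentials (see e.g.\ \cite{DelMer}). Used together they keep the whole argument within Lipschitz maps.

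\item[(ii)] For $\nu=1$ the argument is different from that of \cite{DM}. The maximizer solves a double obstacle problem and serves as a regularized sign of $\rho^1-\rho^2$. This replaces the dual parabolic problem, the smoothing of its coefficients, the a priori estimates and the maximum principle. The inequality that we need is of Lewy--Stampacchia type \cite{LS}. The idea of proving a contraction by differentiating a Moreau envelope goes back to the abstract theory in \cite[Chapter IV]{Bre}. We are not aware of an earlier use of it for \eqref{main}.
\end{itemize}

\subsection{Pressures and weak solutions}\label{ss:weak}

Throughout, $\Om\subset\R^d$ is a bounded connected open set with Lipschitz boundary and $|\Om|>1$. This includes the convex domains and the $C^1$ domains of \cite{DM}. We write $\|\cdot\|_r$ for the norm of $L^r(\Om)$, omit $\mathrm{d}x$ from integrals, and set
\begin{gather*}
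\cK_1:=\Big\{\rho\in L^\infty(\Om):\ 0\le\rho\le1,\ \int_\Om\rho=1\Big\},\\
H^1_\rho(\Om):=\{p\in H^1(\Om):\ p\ge0,\ p(1-\rho)=0\}.
\end{gather*}
Let $\cD$ be the domain of the Neumann Laplacian. Thus $\zeta\in H^1(\Om)$ belongs to $\cD$ when there is $\Delta\zeta\in L^2(\Om)$ with $\int_\Om\nabla\zeta\cdot\nabla\eta=-\int_\Om\eta\,\Delta\zeta$ for all $\eta\in H^1(\Om)$. As the operator domain of a closed form, $\cD$ is dense in $H^1(\Om)$.

\begin{definition}\label{def:sol}
Let $\bu\in L^2((0,T)\times\Om;\R^d)$. A \emph{solution} of \eqref{main} is a pair $(\rho,p)\in L^\infty((0,T)\times\Om)\times L^2(0,T;H^1(\Om))$, with $\rho_t\in\cK_1$ for all $t$ and $p_t\in H^1_{\rho_t}(\Om)$ for a.e.\ $t$, such that for all $s,t\in[0,T]$
\begin{align}
\int_\Om(\rho_s-\rho_t)\zeta&=\int_t^s\!\!\int_\Om(\rho_r\bu_r-\nabla p_r)\cdot\nabla\zeta\dd r
&&\forall\zeta\in H^1(\Om),\ \text{if }\nu=0,\label{weak0}\\
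\int_\Om(\rho_s-\rho_t)\zeta&=\int_t^s\!\!\int_\Om\big[(\rho_r+p_r)\Delta\zeta+\rho_r\bu_r\cdot\nabla\zeta\big]\dd r
&&\forall\zeta\in\cD,\ \text{if }\nu=1.\label{weak1}
\end{align}
\end{definition}

\begin{remark}
These are the weak formulations of \cite{DM}. For \eqref{weak0}, note that $\rho\nabla p=\nabla p$ and that smooth functions are dense in $H^1(\Om)$. For $\nu=1$, the test functions of \cite{DM} depend on time. Products $a(t)\zeta(x)$ give \eqref{weak1} once $\rho$ is modified on a null set of times, and the converse follows by approximation in time. As in \cite{DM}, no derivative of $\rho$ is assumed to exist.

On convex or $C^{1,1}$ domains, $\cD$ is the space of $H^2$ functions with zero normal derivative \cite{Gri}, which is the class used in \cite{DM}. On a domain that is only $C^1$ we understand the Neumann condition on test functions variationally, as above. Some such convention is necessary: on a planar $C^1$ curve that is nowhere $C^2$, every smooth function with zero normal derivative is constant, so these functions do not detect the no-flux condition.
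\end{remark}

The model is also written with the velocity $\bv_t=P_{\adm(\rho_t)}[\bu_t]$, the $L^2$ projection of $\bu_t$ onto the polar $\adm(\rho_t)$ of the convex cone $\{\nabla q:q\in H^1_{\rho_t}(\Om)\}$. If $\rho\in\cK_1$, every $q\in H^1_\rho(\Om)$ vanishes on $\{\rho<1\}$, a set of measure at least $|\Om|-1$. Poincar\'e's inequality therefore gives
\begin{equation}\label{poincare}
\|q\|_2\le C(\Om)\|\nabla q\|_2\qquad\text{for all }q\in H^1_\rho(\Om).
\end{equation}
Hence the cone is closed, and the orthogonal decomposition along a cone and its polar gives $\bv_t=\bu_t-\nabla p_t$, with $p_t\in H^1_{\rho_t}(\Om)$ and $\|\nabla p_t\|_2\le\|\bu_t\|_2$. So a solution $(\rho,\bv)$ of $\partial_t\rho-\nu\Delta\rho+\nabla\cdot(\rho\bv)=0$ yields a solution of \eqref{main}. Since $\bv$ is determined by $\rho$, uniqueness for \eqref{main} implies uniqueness of $(\rho,\bv)$.

\subsection{Two elementary facts}

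The first fact is the envelope theorem (compare \cite{MilSeg}); the same touching argument is applied to $W_2^2$ in \cite{DM}. No measurability of $t\mapsto\xi_t$ is required.

\begin{lemma}\label{envelope}
Let $H$ be a separable Hilbert space, $g\in L^1(0,T;H)$ and $f:[0,T]\to\R$. Suppose that a bounded family $(\xi_t)_{t\in[0,T]}$ in $H$ satisfies
\[
f(s)\ge f(t)+\int_t^s\langle\xi_t,g_r\rangle\dd r\qquad\text{for all }s,t\in[0,T].
\]
Then $f$ is absolutely continuous and $f'(t)=\langle\xi_t,g_t\rangle$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
Exchanging $s$ and $t$ gives $|f(s)-f(t)|\le C\int_t^s\|g_r\|\dd r$ for $t<s$, so $f$ is absolutely continuous. Let $t\in(0,T)$ be a Lebesgue point of $g$ at which $f$ is differentiable. The function $s\mapsto f(s)-\int_t^s\langle\xi_t,g_r\rangle\dd r$ has a minimum at $s=t$, so its derivative vanishes there.
\end{proof}

\begin{lemma}\label{pressure}
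Two solutions of \eqref{main} with the same density have the same pressure.
\end{lemma}

\begin{proof}
Let $q$ be the difference of the pressures. For both values of $\nu$, subtracting the equations gives $\int_t^s\!\int_\Om\nabla q_r\cdot\nabla\zeta\dd r=0$ for all $s,t$ and $\zeta\in\cD$, and then for all $\zeta\in H^1(\Om)$ by density. Hence $q_t$ is constant in $\Om$ for a.e.\ $t$. The constant is zero, because $q_t$ vanishes on $\{\rho_t<1\}$.
\end{proof}

\subsection{Kantorovich duality}\label{ss:OT}

We need only the following from optimal transport \cite[Chapter 1]{OTAM}. For $\rho^1,\rho^2\in\cK_1$, the quantity $W_2^2(\rho^1,\rho^2)$ is the minimum of $\int|x-y|^2\dd\gamma$ over the probability measures $\gamma$ on $\Omb\times\Omb$ with marginals $\rho^1,\rho^2$. Moreover
\begin{equation}\label{dual}
\tfrac12W_2^2(\rho^1,\rho^2)=\max\Big\{\int_\Om(\vphi\rho^1+\psi\rho^2):\ \vphi,\psi\in C(\Omb),\ \vphi(x)+\psi(y)\le\tfrac12|x-y|^2\Big\},
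\end{equation}
and there is a maximizing pair, called a pair of \emph{Kantorovich potentials}, with
\begin{equation}\label{ctransform}
\vphi(x)=\min_{y\in\Omb}\big\{\tfrac12|x-y|^2-\psi(y)\big\},\qquad
\psi(y)=\min_{x\in\Omb}\big\{\tfrac12|x-y|^2-\vphi(x)\big\}.
\end{equation}
Both potentials are Lipschitz with constant $\operatorname{diam}\Om$. If $\gamma$ is optimal, then $\vphi(x)+\psi(y)=\frac12|x-y|^2$ for $\gamma$-a.e.\ $(x,y)$. Since the marginals are absolutely continuous, Rademacher's theorem then gives
\begin{equation}\label{gradients}
\nabla\vphi(x)=x-y=-\nabla\psi(y)\qquad\text{for $\gamma$-a.e. }(x,y).
\end{equation}

\medskip
Sections \ref{two} and \ref{three} contain the two uniqueness proofs and are independent of each other. Section \ref{four} concerns only existence for $\nu=1$, which \cite{DM} quotes from \cite{MS}.

\section{The first order case: monotone velocity fields}\label{two}

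In this section $\nu=0$, $\Om$ is convex and $\bu\in L^2((0,T)\times\Om;\R^d)$. We assume that there is $\lambda\in\R$ such that, for a.e.\ $t$ and for all $x,y$ in a subset of $\Om$ of full measure (which may depend on $t$),
\begin{equation}\tag{H1}\label{H1}
(\bu_t(x)-\bu_t(y))\cdot(x-y)\le\lambda|x-y|^2.
\end{equation}
The pressure is controlled by the next lemma, a weak form of $\Delta\vphi\le d(1-\rho^1)$. For $q\in H^1_{\rho^1}(\Om)$ the right-hand side of \eqref{lap} vanishes, and one recovers the key inequality of \cite{DM}.

\begin{lemma}\label{laplacian}
Let $(\vphi,\psi)$ be Kantorovich potentials for $\rho^1,\rho^2\in\cK_1$. Then
\begin{equation}\label{lap}
\int_\Om\nabla q\cdot\nabla\vphi\ge-d\int_\Om q\,(1-\rho^1)\qquad\text{for all nonnegative }q\in H^1(\Om).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ctransform}, $\Psi(y):=\frac12|y|^2-\psi(y)$ is convex on $\Omb$. For $\delta\ge0$ and $z\in\R^d$ set
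\[
\Phi_\delta(z):=\max_{y\in\Omb}\big\{z\cdot y-\Psi(y)-\tfrac\delta2|y|^2\big\},
\]
so that $\Phi_0(x)=\frac12|x|^2-\vphi(x)$ on $\Omb$. For $\delta>0$, $\Phi_\delta$ is the Legendre transform of a $\delta$-strongly convex function. Hence the maximizer $S_\delta(z)\in\Omb$ is unique, and $S_\delta=\nabla\Phi_\delta$ is $1/\delta$-Lipschitz \cite[Proposition 12.60]{RW}. In particular, the matrix $DS_\delta$ is a.e.\ symmetric with eigenvalues in $[0,1/\delta]$.

Let $\gamma$ be an optimal plan, and let $m_\delta$ be its image under $(x,y)\mapsto x+\delta y$. For $\gamma$-a.e.\ $(x,y)$, the point $y$ maximizes $y'\mapsto x\cdot y'-\Psi(y')$ on $\Omb$. It also maximizes $y'\mapsto\delta y\cdot y'-\frac\delta2|y'|^2$. Adding the two functions, we find $S_\delta(x+\delta y)=y$. Thus $S_\delta$ pushes $m_\delta$ to $\rho^2\le1$, and $\mathrm{id}-\delta S_\delta$ pushes $m_\delta$ to $\rho^1\le1$. If $G$ is either of these Lipschitz maps and $A\subset\R^d$ is compact, the area formula \cite[Section 3.3]{EG} gives
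\[
m_\delta(A)\le m_\delta\big(G^{-1}(G(A))\big)\le|G(A)|\le\int_A|\det DG|.
\]
So $m_\delta$ has a density, with $m_\delta\le\det(I-\delta DS_\delta)\le1$ and $m_\delta\le\det DS_\delta$. By the arithmetic--geometric mean inequality,
\[
m_\delta\le m_\delta^{1/d}\le(\det DS_\delta)^{1/d}\le\tfrac1d\,\nabla\cdot S_\delta\qquad\text{a.e.}
\]
Since $\Om$ is convex and $S_\delta$ takes values in $\Omb$, we have $(x-S_\delta(x))\cdot\hat n\ge0$ on $\partial\Om$. The divergence theorem yields
\[
\int_\Om\nabla q\cdot(x-S_\delta)\ge\int_\Om q\,(\nabla\cdot S_\delta-d)\ge-d\int_\Om q\,(1-m_\delta).
\]
As $\delta\to0$, $\Phi_\delta\to\Phi_0$ uniformly and $m_\delta\to\rho^1$ weakly as measures. Since $S_\delta$ and $m_\delta$ are uniformly bounded, $x-S_\delta\rightharpoonup\nabla\vphi$ and $m_\delta\rightharpoonup\rho^1$ in $L^2(\Om)$. This proves \eqref{lap}.
\end{proof}

\begin{theorem}\label{thm:first}
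Let $\Om$ be convex and let $\bu\in L^2((0,T)\times\Om;\R^d)$ satisfy \eqref{H1}. Any two solutions $(\rho^1,p^1)$ and $(\rho^2,p^2)$ of \eqref{main} with $\nu=0$ satisfy
\[
W_2(\rho^1_t,\rho^2_t)\le e^{\lambda t}\,W_2(\rho^1_0,\rho^2_0)\qquad\text{for all }t\in[0,T].
\]
If $\rho^1_0=\rho^2_0$, then $\rho^1=\rho^2$ and $p^1=p^2$ a.e.
\end{theorem}

\begin{proof}
Put $f(t):=\frac12W_2^2(\rho^1_t,\rho^2_t)$ and $\bj^i:=\rho^i\bu-\nabla p^i$. For each $t$ choose Kantorovich potentials $(\vphi_t,\psi_t)$ and an optimal plan $\gamma_t$. By \eqref{dual} and \eqref{weak0},
\[
f(s)\ge\int_\Om(\vphi_t\rho^1_s+\psi_t\rho^2_s)=f(t)+\int_t^s\!\!\int_\Om(\nabla\vphi_t\cdot\bj^1_r+\nabla\psi_t\cdot\bj^2_r)\dd r.
\]
The gradients of the potentials are uniformly bounded, so Lemma \ref{envelope} applies in $L^2(\Om;\R^{2d})$. Using \eqref{gradients}, we get for a.e.\ $t$
\[
f'(t)=\int(\bu_t(x)-\bu_t(y))\cdot(x-y)\dd\gamma_t-\int_\Om\nabla p^1_t\cdot\nabla\vphi_t-\int_\Om\nabla p^2_t\cdot\nabla\psi_t.
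\]
The last two integrals are nonnegative by Lemma \ref{laplacian}, applied to $(\rho^1_t,\rho^2_t)$ and to $(\rho^2_t,\rho^1_t)$. The marginals of $\gamma_t$ are absolutely continuous, so \eqref{H1} holds $\gamma_t$-a.e. Hence $f'\le2\lambda f$, and the estimate follows from Gr\"onwall's lemma. Lemma \ref{pressure} gives the uniqueness of the pressure.
\end{proof}

\section{The diffusive case: bounded velocity fields}\label{three}

Now $\nu=1$, $\Om$ need not be convex, and we assume that
\begin{equation}\tag{H2}\label{H2}
M:=\|\bu\|_{L^\infty((0,T)\times\Om)}<\infty.
\end{equation}

\begin{theorem}\label{thm:second}
Assume \eqref{H2}. For every $\rho_0\in\cK_1$, system \eqref{main} with $\nu=1$ has exactly one solution $(\rho,p)$ starting from $\rho_0$. Any two solutions $(\rho^1,p^1)$ and $(\rho^2,p^2)$ satisfy
\begin{equation}\label{L1}
\|\rho^1_t-\rho^2_t\|_1\le\|\rho^1_0-\rho^2_0\|_1\qquad\text{for all }t\in[0,T].
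\end{equation}
\end{theorem}

We approximate the $L^1$ norm of $w\in L^2(\Om)$ by
\begin{equation}\label{N}
N_\e(w):=\max\Big\{\int_\Om w\phi-\frac\e2\int_\Om|\nabla\phi|^2:\ \phi\in H^1(\Om),\ |\phi|\le1\Big\},\qquad\e>0.
\end{equation}
A maximizer $\phi$ exists by weak compactness in $H^1(\Om)$. Directly from the definition,
\begin{equation}\label{gap}
\frac\e2\|\nabla\phi\|_2^2\le\|w\|_1-N_\e(w)\le\|w\|_1,\qquad\lim_{\e\to0}N_\e(w)=\|w\|_1.
\end{equation}
For the limit, approximate the sign of $w$ in $L^2(\Om)$ by smooth functions with values in $[-1,1]$. We need one more property of the maximizer.

\begin{lemma}\label{obstacle}
Every maximizer $\phi$ in \eqref{N} belongs to $\cD$, with $\e\|\Delta\phi\|_2\le\|w\|_2$, and
\[
\e\int_\Om z\,\Delta\phi\le-\int_{\{|\phi|<1\}}wz\qquad\text{for all $z\in L^2(\Om)$ such that $wz\ge0$ a.e.}
\]
\end{lemma}

\begin{proof}
For $z\in L^2(\Om)$ and $s>0$, let $\phi_s$ be the truncation of $\phi+sz$ to $[-1,1]$. The quotients $(\phi_s-\phi)/s$ are bounded by $|z|$, and as $s\downarrow0$ they converge pointwise to
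\[
\tilde z:=z\,\mathbf 1_{\{|\phi|<1\}\cup\{\phi z<0\}}.
\]
The map $z\mapsto\tilde z$ is $1$-Lipschitz on $L^2(\Om)$, as each quotient is. If $z\in H^1(\Om)$, then $\phi_s$ is admissible in \eqref{N} and $|\nabla\phi_s|\le|\nabla\phi+s\nabla z|$. By maximality,
\[
\int_\Om w(\phi_s-\phi)\le\frac\e2\int_\Om\big(|\nabla\phi+s\nabla z|^2-|\nabla\phi|^2\big).
\]
Dividing by $s$ and letting $s\downarrow0$, we obtain
\begin{equation}\label{EL}
\int_\Om w\tilde z\le\e\int_\Om\nabla\phi\cdot\nabla z.
\end{equation}
Applied to $z$ and to $-z$, this gives $\e\,|\int_\Om\nabla\phi\cdot\nabla z|\le\|w\|_2\|z\|_2$. By the Riesz theorem, $\phi\in\cD$ and $\e\|\Delta\phi\|_2\le\|w\|_2$. Now \eqref{EL} reads $\e\int_\Om z\Delta\phi\le-\int_\Om w\tilde z$, and in this form it extends to all $z\in L^2(\Om)$ by density. Finally, if $wz\ge0$, then $w\tilde z\ge wz\,\mathbf 1_{\{|\phi|<1\}}$.
\end{proof}

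\begin{proof}[Proof of Theorem \ref{thm:second}]
Existence is shown in Section \ref{four}. Uniqueness follows from \eqref{L1} and Lemma \ref{pressure}, so we prove \eqref{L1}. Put $w:=\rho^1-\rho^2$ and $z:=w+p^1-p^2$. Since $p^i\rho^i=p^i$,
\begin{equation}\label{mono}
wz=w^2+p^1(1-\rho^2)+p^2(1-\rho^1)\ge w^2.
\end{equation}
Fix $\e>0$, and let $\phi_t\in\cD$ be a maximizer for $f(t):=N_\e(w_t)$. We use $\phi_t$ as a competitor for $N_\e(w_s)$ and as a test function in \eqref{weak1}:
\[
f(s)\ge f(t)+\int_\Om(w_s-w_t)\phi_t=f(t)+\int_t^s\!\!\int_\Om(z_r\Delta\phi_t+w_r\bu_r\cdot\nabla\phi_t)\dd r.
\]
By \eqref{gap} and Lemma \ref{obstacle}, the family $(\Delta\phi_t,\nabla\phi_t)$ is bounded in $L^2(\Om;\R^{1+d})$, so Lemma \ref{envelope} applies. Recall that $\nabla\phi_t=0$ a.e.\ on $\{|\phi_t|=1\}$. Then Lemma \ref{obstacle} with \eqref{mono}, Young's inequality and \eqref{gap} give, for a.e.\ $t$,
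\begin{align*}
f'(t)=\int_\Om(z_t\Delta\phi_t+w_t\bu_t\cdot\nabla\phi_t)
&\le\int_{\{|\phi_t|<1\}}\Big(-\frac{w_t^2}{\e}+M|w_t||\nabla\phi_t|\Big)\\
&\le\frac{\e M^2}{4}\|\nabla\phi_t\|_2^2\le\frac{M^2}{2}\big(\|w_t\|_1-N_\e(w_t)\big).
\end{align*}
Therefore
\[
N_\e(w_t)\le N_\e(w_0)+\frac{M^2}{2}\int_0^t\big(\|w_r\|_1-N_\e(w_r)\big)\dd r.
\]
By \eqref{gap}, the integrand lies in $[0,2]$ and tends to $0$ as $\e\to0$. Dominated convergence gives \eqref{L1}.
\end{proof}

\section{About existence in the diffusive case}\label{four}

The existence statement in Theorem \ref{thm:second} is taken in \cite{DM} from \cite[Theorem 3.1]{MS}, where $\Om$ is convex. To cover every domain in the statement, we include a standard $H^{-1}$ argument. It plays no part in the uniqueness proofs.

We use the following result of Br\'ezis \cite[Th\'eor\`eme 3.6]{Bre}. If $J$ is proper, convex and lower semicontinuous on a Hilbert space $H$, if $J(y_0)<\infty$, and if $h\in L^2(0,T;H)$, then there is a unique $y\in H^1(0,T;H)$ with $y(0)=y_0$ and $y'+\partial J(y)\ni h$ a.e.

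Let $H$ be the space of $\ell\in H^1(\Om)'$ that vanish on constants. Each $\ell\in H$ has a potential $v\in H^1(\Om)$, unique up to a constant, with $\langle\ell,\zeta\rangle=\int_\Om\nabla v\cdot\nabla\zeta$. The scalar product is $(\ell',\ell)_H:=\langle\ell',v\rangle$. Identify $\rho\in\cK_1$ with $\rho-1/|\Om|\in H$, and set $J(\rho):=\frac12\|\rho\|_2^2$ on $\cK_1$ and $J:=+\infty$ elsewhere. This functional is convex, and it is lower semicontinuous because $\cK_1$ is weakly compact in $L^2(\Om)$.

An element of $H$ with potential $v$ belongs to $\partial J(\rho)$ exactly when $\rho$ is the $L^2$ projection of $v$ onto $\cK_1$. Let $b(r):=\min(\max(r,0),1)$. As $|\Om|>1$, we can normalize $v$ by adding the least constant for which $\int_\Om b(v)=1$, and the projection is then $b(v)$. Hence, for each $\sigma\in L^2((0,T)\times\Om)$, the theorem of Br\'ezis gives a curve $\rho=\Gamma(\sigma)$ in $\cK_1$, starting from $\rho_0$, such that for a.e.\ $t$
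\begin{equation}\label{aux}
\langle\partial_t\rho_t,\zeta\rangle=\int_\Om(\sigma_t\bu_t-\nabla v_t)\cdot\nabla\zeta\quad\forall\zeta\in H^1(\Om),\qquad\rho_t=b(v_t),
\end{equation}
with $\nabla v\in L^2((0,T)\times\Om;\R^d)$.

Denote by bars the differences corresponding to two choices of $\sigma$. Since $b$ is nondecreasing and $1$-Lipschitz, $\bar\rho\,\bar v\ge\bar\rho^2$. Thus
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\bar\rho\|_H^2+\|\bar\rho\|_2^2\le M\|\bar\sigma\|_2\|\bar\rho\|_H\le\frac14\|\bar\sigma\|_2^2+M^2\|\bar\rho\|_H^2.
\]
Multiplying by $e^{-2M^2t}$ and integrating, we see that $\Gamma$ is a $\frac12$-contraction of $L^2((0,T)\times\Om)$ with this weight. Let $\rho=\sigma$ be its fixed point.

It remains to identify the pressure. Fix $t\in(0,T)$ at which $\rho$ is differentiable in $H$ and \eqref{aux} holds, and take $\zeta:=\max(-v_t,0)$. Since $\rho_t=0$ on $\{v_t<0\}$, the nonnegative function $s\mapsto\int_\Om\rho_s\zeta$ vanishes at $s=t$. Its derivative there is therefore zero, and by \eqref{aux} this derivative equals $\|\nabla\zeta\|_2^2$. So $\zeta$ is constant, and it is zero because it vanishes on $\{\rho_t>0\}$. Hence $v\ge0$, that is, $v=\rho+p$ with $p:=\max(v-1,0)$. We have $p_t\in H^1_{\rho_t}(\Om)$, and $p\in L^2(0,T;H^1(\Om))$ by \eqref{poincare}. Taking $\zeta\in\cD$ in \eqref{aux} and integrating in time gives \eqref{weak1}. \qed

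\end{document}
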